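# A non-splittable stationary subset of $\mathcal P_\kappa\lambda$ under GCH

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that GCH does not imply Menas' Conjecture. If GCH holds and $\kappa$ is $\kappa^+$-supercompact, then in a cofinality-preserving extension GCH holds and some stationary subset of $\mathcal P_\kappa\kappa^+$ cannot be partitioned into $\kappa^+$ stationary sets. The same holds with $\kappa^+$ replaced by any regular $\lambda>\kappa$ that is not the successor of a cardinal of cofinality $<\kappa$. We also prove that under GCH a partition into any smaller number of stationary sets always exists.

## §1. Introduction

In what follows $\kappa$ is a regular uncountable cardinal and $\lambda>\kappa$ is a cardinal. We write $NS_{\kappa\lambda}$ for the non-stationary ideal over $\mathcal P_\kappa\lambda$ and $NS_{\kappa\lambda}|S$ for its restriction to a stationary set $S$. We call $S$ *non-splittable* if it cannot be partitioned into $\lambda$ stationary sets. By normality this means that $NS_{\kappa\lambda}|S$ is $\lambda$-saturated. Background on $\mathcal P_\kappa\lambda$ can be found in Kanamori [9], and on forcing with large cardinals in Cummings [3].

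Solovay [18] proved that each stationary subset of $\kappa$ splits into $\kappa$ stationary sets. Menas [16] proposed a two-cardinal version.

**Menas' Conjecture.** *If $S\subseteq\mathcal P_\kappa\lambda$ is stationary, then $S$ is the union of $\lambda^{<\kappa}$ pairwise disjoint stationary sets.*

Matet [13] gives the history of the problem. Baumgartner and Taylor [1] showed that when $2^{<\kappa}$ is large a stationary set may have fewer than $\lambda^{<\kappa}$ elements. Gitik [6] found a counterexample of a different nature.

**Gitik's Theorem.** *Relative to a supercompact cardinal, it is consistent that $\mathcal P_\kappa\kappa^+$ has a non-splittable stationary subset.*

This construction was developed further by Shioya [17], Krueger [10] and Usuba [19]. GCH fails in Gitik's model. With GCH, Usuba [19] obtained a stationary $S$ for which $NS_{\kappa\lambda}|S$ is $\lambda^+$-saturated, which is one cardinal short of a counterexample.

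In the other direction, Matsubara and Shelah [15] proved the conjecture for strong limit singular $\lambda$ (see Matet and Shelah [14] for a correction to the proof). They concluded that for singular $\lambda$ the failure of GCH in a counterexample is unavoidable. To our knowledge the case of regular $\lambda$ has remained open.

**Question.** *Does GCH imply Menas' Conjecture?*

In §2 we show that the answer is no. In §3 we show that our counterexample is the strongest that GCH allows, and that any counterexample under GCH yields a $\lambda$-Suslin tree.

Our construction uses several earlier ideas. Turning an ideal into a restriction of the non-stationary ideal by destroying its null sets goes back to [7] and [8]; see also [6] and Eskew [4]. Kunen [11] obtained saturated ideals by arranging that a Suslin tree restores an elementary embedding. Building a master condition in pieces is due to Magidor [12]. The coherence modulo small sets in our conditions is modelled on ascent paths in trees; see [2]. The new ingredient is a single forcing with many intermediate extensions, over each of which the quotient is $\lambda$-c.c. This allows us to decide which sets to destroy after the embedding has been fixed.

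## §2. On non-splittable sets under GCH

Call $(\kappa,\lambda)$ *suitable* if $\lambda>\kappa$ is regular and $\mu^{<\kappa}<\lambda$ for all $\mu<\lambda$. Under GCH this says that $\lambda>\kappa$ is regular and is not the successor of a cardinal of cofinality $<\kappa$. In particular $(\kappa,\kappa^+)$ is then suitable. Our results are the following.

**Theorem 1.** *Assume GCH. Suppose that $(\kappa,\lambda)$ is suitable and $\kappa$ is $\lambda$-supercompact. Then there is a cofinality-preserving generic extension in which GCH holds and some stationary subset of $\mathcal P_\kappa\lambda$ cannot be partitioned into $\lambda$ stationary sets.*

**Theorem 2.** *Suppose that $\lambda$ is regular, $2^{<\lambda}=\lambda$, and $S\subseteq\mathcal P_\kappa\lambda$ is stationary.*

(i) *$S$ can be partitioned into $\mu$ stationary sets for every cardinal $0<\mu<\lambda$.*

(ii) *If $S$ is non-splittable, then there is a $\lambda$-Suslin tree.*

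Menas' Conjecture holds in $L$. For singular $\lambda$ this follows from [15], and for regular $\lambda$ a counterexample would give a precipitous ideal. So by Theorem 1 the conjecture is independent of ZFC + GCH, relative to a supercompact cardinal.

The rest of this section proves Theorem 1. We define a forcing $\mathbb P$ that adds a set $S\subseteq\mathcal P_\kappa\lambda$ and functions $g_\eta:\lambda\to\lambda$ for $\eta<\lambda^+$. Each $g_\eta$ makes some subset of $S$ non-stationary. The final model will be an intermediate extension. It keeps $g_\eta$ for $\eta$ in a set $X$. For the other functions it keeps a list of fewer than $\lambda$ candidates for each fragment of size $<\lambda$.

Until the end of the proof of Lemma 7 we assume that GCH holds and $(\kappa,\lambda)$ is suitable. A set is *small* if its size is $<\kappa$. A *row* is a function $t:\gamma\to\lambda$ with $\gamma<\lambda$. A set $x\subseteq\gamma$ is *closed under* $t$ if $t''x\subseteq x$.

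The forcing depends on a sequence $\langle (a_\eta,Y_\eta)\mid\eta<\lambda^+\rangle$ that we specify below. We will have $a_\eta\subseteq\eta$, and $a_\zeta\subseteq a_\eta$ whenever $\zeta\in a_\eta$. A set $X\subseteq\lambda^+$ is *hereditary* if $a_\eta\subseteq X$ for all $\eta\in X$.

**Definition.** A *system* $s$ consists of

- an ordinal $\gamma<\lambda$ and a set $u\subseteq\lambda^+$ of size $<\lambda$;
- ordinals $\rho_\eta$ with $\kappa\le\rho_\eta<\lambda$, for $\eta\in u$;
- a row $s(\eta,h,i)$ of length $\gamma$ for each $\eta\in u$, each run $h$ of $s$ on $a_\eta$, and each $i<\rho_\eta$.

Put $s[\eta,h]=\{s(\eta,h,i)\mid i<\rho_\eta\}$. We require each member of $s[\eta,h]$ to equal $s(\eta,h,i)$ for at least $\kappa$ indices $i$.

A *run of $s$ on* a hereditary set $X$ is a function $b$ with domain $X\cap u$ such that $b(\eta)\in s[\eta,b\restriction a_\eta]$ for all $\eta\in X\cap u$, and
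$$\operatorname{dev}(b)=\{\eta\in X\cap u\mid b(\eta)\ne s(\eta,b\restriction a_\eta,0)\}$$
is small. As $a_\eta\subseteq\eta$, this is a definition by recursion on $\eta$. A *run* means a run on $\lambda^+$.

Any run on $X$ extends to a run, by using the index $0$ outside $X$. Let $I(s)=\{(\eta,i)\mid\eta\in u,\ i<\rho_\eta\}$. A *choice* for $s$ is a small function $\iota\subseteq I(s)$, and we read $\iota(\eta)$ as $0$ outside its domain. It determines the run $b=b^s_\iota$ given by $b(\eta)=s(\eta,b\restriction a_\eta,\iota(\eta))$. Every run has this form. By suitability, *a system has fewer than $\lambda$ choices, and so fewer than $\lambda$ runs.*

If the values of a function $b$ are rows of length at least $\gamma^s$, let
$$b/s=\langle b(\eta)\restriction\gamma^s\mid\eta\in\operatorname{dom}(b)\cap u^s\rangle .$$

**Definition.** For systems $s'$ and $s$, we write $s'\le s$ if $\gamma^s\le\gamma^{s'}$, $I(s)\subseteq I(s')$, and the following hold.

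(a) If $\eta\in u^s$ and $h$ is a run of $s'$ on $a_\eta$, then $h/s$ is a run of $s$ on $a_\eta$, and each member of $s'[\eta,h]$ extends a member of $s[\eta,h/s]$.

(b) The set
$$e(s',s)=\{(\eta,i)\in I(s)\mid s'(\eta,h,i)\not\supseteq s(\eta,h/s,i)\text{ for some }h\}$$
is small.

This relation is transitive, with $e(s'',s)\subseteq e(s'',s')\cup e(s',s)$. We note three consequences of $s'\le s$.

1. If $b$ is a run of $s'$ on $X$, then $b/s$ is a run of $s$ on $X$. Indeed $\operatorname{dev}(b/s)\subseteq\operatorname{dev}(b)\cup\{\eta\mid(\eta,0)\in e(s',s)\}$. So the first clause of (a) is automatic when we build $s'$ by recursion on $\eta$.
2. Each member of $s[\eta,h/s]$ extends to a member of $s'[\eta,h]$, since it has an index $i$ with $(\eta,i)\notin e(s',s)$.
3. If $e(s',s)=\emptyset$, then $b^{s'}_\iota/s=b^s_\iota$ for every choice $\iota$ for $s$.

A *triple* is $p=(S,s,b)$, where $s$ is a system, $b$ is a run of $s$, and $S\subseteq\mathcal P_\kappa\gamma^s-\{\emptyset\}$. We write $S^p,s^p,b^p,\gamma^p,u^p$ and $I(p)$ for its components. We obtain $p[c]$ from $p$ by replacing $b^p$ with the run $c$. We obtain $p\restriction\xi$ by deleting the coordinates $\eta\ge\xi$ from $s^p$ and $b^p$. For hereditary $X$, let $p\le_X q$ mean that
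$$s^p\le s^q,\qquad S^q=S^p\cap\mathcal P_\kappa\gamma^q,\qquad b^p(\eta)\supseteq b^q(\eta)\ \text{ for all }\eta\in X\cap u^q .$$
This is a preorder, and whether $p\le_Xq$ holds depends on $X$ only through $X\cap u^q$. We write $\le$ for $\le_{\lambda^+}$.

Fix a map $E:\lambda^+\to H(\lambda^+)$ that takes every value cofinally often. By recursion, let $(a_\eta,Y_\eta)=E(\eta)$ if $E(\eta)$ is a pair $(a,Y)$ such that

- $a$ is a hereditary subset of $\eta$, and
- $Y$ is a set of pairs $(x,r)$, where $x\in\mathcal P_\kappa\lambda$ and $r$ is a triple with $u^r\subseteq\eta$.

Otherwise let $a_\eta=Y_\eta=\emptyset$.

**Definition.** $\mathbb P=\mathbb P(\kappa,\lambda)$ is the set of triples $p$ with the following property.

$(*)$ If $b$ is a run of $s^p$, $\eta\in u^p$, and $x\in S^p$ is closed under $b(\eta)$, then $p[b]\le_{a_\eta}r$ for some $(x,r)\in Y_\eta$.

Unless stated otherwise $\mathbb P$ is ordered by $\le$. For $\xi<\lambda^+$ let $\mathbb P_\xi=\{p\in\mathbb P\mid u^p\subseteq\xi\}$, so that $|\mathbb P_\xi|\le\lambda$. If $p$ is a condition, so are $p[b]$ and $p\restriction\xi$. We will often use the following remark.

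$(\dagger)$ If $p\in\mathbb P$ and $p'\le_\emptyset p$ is a triple, then $p'$ satisfies $(*)$ for all $\eta\in u^p$ and $x\in S^p$.

This holds because $p'[b]\le p[b/s^p]$ for every run $b$ of $s^{p'}$.

**Lemma 3.** *Let $s'\le s$.*

(i) *Suppose $b$ is a run of $s$, and $c$ is a run of $s'$ on $X$ with $c/s=b\restriction X$. Then $c$ extends to a run $b'$ of $s'$ with $b'/s=b$.*

(ii) *Suppose $\iota$ is a choice for $s$, and $b'$ is a run of $s'$ with $b'/s=b^s_\iota$. Then there is a system $s''$ with the same runs as $s'$ such that $s''\le s'\le s''$, $e(s'',s)=\emptyset$ and $b^{s''}_\iota=b'$.*

*Proof of Lemma 3.* (i) Define $b'(\eta)$ for $\eta\in u^{s'}-X$ by recursion. Let $h=b'\restriction a_\eta$. Take $b'(\eta)=s'(\eta,h,0)$ if $\eta\notin u^s$ or if this row extends $b(\eta)$. Otherwise take any member of $s'[\eta,h]$ that extends $b(\eta)$. The second case occurs only if $\eta\in\operatorname{dev}(b)$ or $(\eta,0)\in e(s',s)$. Hence $b'$ is a run.

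(ii) We change $s'$ twice. First, for each $(\eta,i)\in e(s',s)$ and each $h$, replace $s'(\eta,h,i)$ by a member of $s'[\eta,h]$ that extends $s(\eta,h/s,i)$. Next, for each $\eta\in u^{s'}$, make $b'(\eta)$ the row at $(\eta,b'\restriction a_\eta,\iota(\eta))$. The second step creates no member of $e(s'',s)$, because $b'/s=b^s_\iota$. It changes something only if $\eta\in\operatorname{dom}(\iota)\cup\operatorname{dev}(b')$ or $(\eta,0)\in e(s',s)$.

Thus only a small set of pairs $(\eta,i)$ is affected. Every row had at least $\kappa$ indices, so this remains true and the sets $s'[\eta,h]$ are unchanged. The runs are therefore unchanged too. $\square$

By $(\dagger)$, replacing $s'$ with $s''$ in a condition gives an equivalent condition.

The next lemma supplies all the lower bounds we need, including the master conditions.

**Lemma 4.** *Let $X$ be hereditary and $0<\theta<\lambda$. Let $p_k=(S_k,s_k,b_k)$, for $k<\theta$, be a $\le_X$-decreasing sequence of conditions. Let $q\in\mathbb P_\xi$ satisfy $q\le_Xp_k\restriction\xi$ for all $k$. Let $e$ be a small set that includes $e(s_l,s_k)$ for all $k<l<\theta$, and includes $(X\cap\operatorname{dev}(b_k))\times\{0\}$ for all $k<\theta$. Put*
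$$\gamma=\sup_k\gamma^{p_k},\quad u=\bigcup_ku^{p_k},\quad I=\bigcup_kI(p_k),\quad T=(S^q\cap\mathcal P_\kappa\gamma)-\bigcup_kS_k .$$
*Assume the following for all $x\in T$ and $\eta\in u-\xi$.*

(a) *If $(\eta,i)\in I-e$, then there is $k$ with $(\eta,i)\in I(p_k)$ such that, for every $h$, the row $s_k(\eta,h,i)$ sends some element of $x$ outside $x$.*

(b) *If $\eta\in X$ and $(\eta,0)\in e$, then $a_\eta\subseteq\xi$ and $q\le_{a_\eta}r$ for some $(x,r)\in Y_\eta$.*

*Then there is $p\in\mathbb P$ such that $p\restriction\xi=q$, $u^p=u^q\cup u$, and $p\le_Xp_k$ for all $k$.*

*Proof of Lemma 4.* For a row $t$ of length $\gamma$, let $t^+$ be its extension to length $\gamma^q$ by the constant value $\gamma^q$. Define a function $c$ by
$$c(\eta)=b^q(\eta)\ \text{ for }\eta\in X\cap u^q,\qquad c(\eta)=\Big(\bigcup_kb_k(\eta)\Big)^+\ \text{ for }\eta\in (X\cap u)-\xi .$$
Here and below a union is taken over those $k$ for which the term is defined.

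We extend $s^q$ to a system $s$ by recursion on $\eta\in u-\xi$. We maintain that, below $\eta$, we have $s\le s_k$ for all $k$ and $c$ is a run of $s$ on $X$. Let $h$ be a run of $s$ on $a_\eta$. For $(\eta,i)\in I-e$ put
$$s(\eta,h,i)=\Big(\bigcup_ks_k(\eta,h/s_k,i)\Big)^+ .\tag{1}$$
The rows in this union cohere by the choice of $e$. Let $s[\eta,h]$ consist of the rows (1), together with $c(\eta)$ in case $\eta\in X$ and $h=c\restriction a_\eta$. Assign arbitrary members of this set to the pairs $(\eta,i)\in I\cap e$. Then add further indices so that each member occurs $\kappa$ times.

Note that $c/s_k=b_k\restriction X$. So if $\eta\in u^{p_k}$, every member of $s[\eta,h]$ extends a member of $s_k[\eta,h/s_k]$. Also $e(s,s_k)\subseteq e(s^q,s_k\restriction\xi)\cup e$. If $\eta\in X$ and $(\eta,0)\notin e$, then $\eta$ lies in no $\operatorname{dev}(b_k)$, so
$$c(\eta)=s(\eta,c\restriction a_\eta,0).\tag{2}$$
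Hence $\operatorname{dev}(c)$ stays small, and the recursion goes through. Extend $c$ to a run $c'$ using the index $0$, and let $p=(S^q,s,c')$. Then $p\restriction\xi=q$ and $p\le_Xp_k$ for all $k$.

It remains to check $(*)$ for $\eta\in u-\xi$. Let $b$ be a run and let $x\in S^q$ be closed under $b(\eta)$. The row $b(\eta)$ takes the value $\gamma^q\notin x$ from $\gamma$ on, so $x\subseteq\gamma$. If $x\in\bigcup_kS_k$, we apply $(\dagger)$ to a large enough $k$.

Otherwise $x\in T$. By (a), $b(\eta)$ is not one of the rows (1). Thus $\eta\in X$, $b\restriction a_\eta=c\restriction a_\eta$ and $b(\eta)=c(\eta)$. By (2) we have $(\eta,0)\in e$. Now (b) gives $p[b]\le_{a_\eta}q\le_{a_\eta}r$ for some $(x,r)\in Y_\eta$. $\square$

Suppose we take $\xi=0$, $\gamma^q=\gamma$ and $S^q=\bigcup_kS_k$ in Lemma 4. Then $T=\emptyset$, and we call $p$ a *limit* of the sequence. If moreover $e=\emptyset$, the construction shows that $e(s^p,s_k)=\emptyset$ for all $k$, that $\operatorname{dev}(b^p)=\emptyset$, and that every member of $s^p[\eta,h]$ has an index $i$ with $(\eta,i)\in I$.

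Say that $p'$ *marks* $p$ if $p'\le p$ and there are $\alpha<\gamma^{p'}$ and a one-to-one $\pi:I(p)\to\lambda$ such that, for all $(\eta,i)\in I(p)$ outside some small set,
$$s^{p'}(\eta,h,i)(\alpha)=\pi(\eta,i)\quad\text{for all }h .$$

**Lemma 5.**

(i) *For every hereditary $X$, $(\mathbb P,\le_X)$ is $\kappa$-closed and $\lambda^+$-c.c.*

(ii) *$\mathbb P$ is $\lambda$-strategically closed, and it preserves cofinalities and GCH.*

(iii) *For $\gamma<\lambda$ and $\eta<\lambda^+$, the conditions $p$ with $\gamma\le\gamma^p$ and $\eta\in u^p$ are dense.*

(iv) *The conditions that mark $p$ form a dense open set below $p$.*

*Proof of Lemma 5.* (i) For a sequence of length $<\kappa$ a small set $e$ as in Lemma 4 exists, so the sequence has a limit.

It suffices to prove the chain condition for $\le$. Let $p_\alpha$, $\alpha<\lambda^+$, be conditions. By Fodor's lemma on the ordinals of cofinality $\lambda$, the map $\alpha\mapsto p_\alpha\restriction\alpha$ is constant on a stationary set. Pick $\alpha<\beta$ in this set with $p_\alpha\in\mathbb P_\beta$. Then $p_\alpha\le p_\beta\restriction\beta$. Apply Lemma 4 to the one-term sequence $\langle p_\beta\rangle$ with $q=p_\alpha$ and $\xi=\beta$. Here $T=\emptyset$, and we get a common extension.

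(ii) In the game of length $\lambda$, the player who moves at even and limit stages keeps $e(s^{p_l},s^{p_k})=\emptyset$ and $\operatorname{dev}(b^{p_k})=\emptyset$ along her own moves. At successor stages she uses Lemma 3(ii) with $\iota=\emptyset$. At limit stages she takes a limit with $e=\emptyset$. So $\mathbb P$ adds no sequences of length $<\lambda$. It is $\lambda^+$-c.c. and has size $\lambda^+$, and the preservation follows.

(iii) To increase $\gamma^p$, apply Lemma 4 to $\langle p\rangle$ with $\xi=0$, $S^q=S^p$ and $\gamma^q$ large. To add a coordinate $\eta\notin u^p$, put $\rho_\eta=\kappa$ and let every row at $\eta$ be constant with value $\gamma^p$. No member of $S^p$ is closed under this row. For $\zeta\in u^p$ put $s'(\zeta,h,i)=s^p(\zeta,h/s^p,i)$. Choose a run by Lemma 3(i) and use $(\dagger)$.

(iv) Openness follows from the definition of $s'\le s$. For density, fix a one-to-one $\pi:I(p)\to\lambda$ and put
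$$s'(\eta,h,i)=s^p(\eta,h/s^p,i)^\frown\langle\pi(\eta,i)\rangle\quad\text{for }(\eta,i)\in I(p).$$
Add indices so that each of these rows occurs $\kappa$ times, and keep $u^p$ and $S^p$. Again use Lemma 3(i) and $(\dagger)$. $\square$

The next lemma is the source of $\lambda$-saturation.

**Lemma 6.** *If $D$ is a dense open subset of $\mathbb P$, then*
$$D^*=\{p\in\mathbb P\mid p[b]\in D\text{ for every run }b\text{ of }s^p\}$$
*is dense.*

*Proof of Lemma 6.* Given $p_0$, we build a $\le_\emptyset$-decreasing sequence of conditions $p_k$, with systems $s_k$, such that $e(s_l,s_k)=\emptyset$ whenever $k<l$. At limit stages we take a limit with $X=e=\emptyset$.

At a successor stage we *treat* a choice $\iota$ for $s_k$. This means that we pick $p_{k+1}\le p_k[b^{s_k}_\iota]$ in $D$, and use Lemma 3(ii) to arrange that $e(s_{k+1},s_k)=\emptyset$ and $b^{p_{k+1}}=b^{s_{k+1}}_\iota$. For every later $l$ we then have $p_l[b_\iota^{s_l}]\le p_{k+1}$, so $p_l[b_\iota^{s_l}]\in D$.

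The construction has $\kappa$ rounds. In each round we treat all choices for the system with which the round begins. Every round has length $<\lambda$, so the whole sequence has length $<\lambda$. Let $p$ be its limit.

By the remark after Lemma 4, each run of $s^p$ is given by a choice $\iota\subseteq\bigcup_kI(p_k)$. As $\iota$ is small, it was treated in some round. So $p[b]\in D$ for every run $b$. By Lemma 3(i) there is a run $b$ with $p[b]\le p_0$, and $p[b]\in D^*$. $\square$

Let $X$ be hereditary. If $q\le_Xp$, then by Lemma 3(i) there is a run $b$ with $q[b]\le p$ and $q[b]\le_Xq$. So the identity is a projection from $\mathbb P$ to $(\mathbb P,\le_X)$. Thus if $G$ is $\mathbb P$-generic, then
$$G_X=\{q\in\mathbb P\mid p\le_Xq\text{ for some }p\in G\}$$
is $(\mathbb P,\le_X)$-generic.

**Lemma 7.** *Suppose $\mathbb P$ forces that there is a $V$-ultrafilter over $\mathcal P_\kappa\lambda$ with well-founded ultrapower $j:V\to N$ such that*

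- *$j$ has critical point $\kappa$ and $j(\kappa)>\lambda$,*
- *the identity function represents $j''\lambda$, and*
- *$N$ is closed under $\lambda$-sequences in $V[G]$.*

*Then there is a hereditary $X\in V$ such that, for every $\mathbb P$-generic $G$, the set $S=\bigcup_{p\in G_X}S^p$ is stationary and non-splittable in $V[G_X]$.*

*Proof of Lemma 7.* Fix a name for such an ultrafilter, and write $d=j''\lambda$. In $V$, fix a list $\langle(F_\alpha,Y^\alpha)\mid\alpha<\lambda^+\rangle$ of all pairs $(F,Y)$ with $F:\mathcal P_\kappa\lambda\to[\mathbb P]^{\le\lambda}$ and $Y\in[\mathcal P_\kappa\lambda\times\mathbb P]^{\le\lambda}$, in which each pair occurs cofinally often.

By recursion on $\alpha<\lambda^+$ we define in $V$:

- a continuous increasing sequence of ordinals $\xi_\alpha<\lambda^+$;
- hereditary sets $X_\alpha\subseteq\xi_\alpha$ with $X_\alpha\cap\xi_\beta=X_\beta$ for $\beta<\alpha$;
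- $\mathbb P$-names for conditions $q_\alpha\in j(\mathbb P_{\xi_\alpha})$.

The following will be forced.

(A) $q_\alpha\le_{j(X_\alpha)}q_\beta$ for all $\beta<\alpha$.

(B) $q_\alpha\le_{j(X_\alpha)}j(p)$ for all $p\in G\cap\mathbb P_{\xi_\alpha}$.

We describe $q_\alpha$ in an arbitrary extension $V[G]$, and obtain its name from the maximum principle.

Let $\xi_0=0$ and $X_0=\emptyset$. Let $q_0$ be given by
$$u^{q_0}=\emptyset,\qquad\gamma^{q_0}=\sup d,\qquad S^{q_0}=\{d\}\cup\bigcup_{p\in G}j(S^p).$$
There are at most $\lambda$ sets $S^p$, so $q_0\in N$. It belongs to $j(\mathbb P_0)$ and satisfies (B). The later steps use the following claim.

**Claim 1.** *Let $\zeta<\lambda^+$, let $X'\in V$ be a hereditary subset of $\zeta$, and let $\xi\le j(\zeta)$. Let $q\in j(\mathbb P)_\xi$ satisfy $q\le q_0$, and $q\le_{j(X')}j(p)\restriction\xi$ for all $p\in G\cap\mathbb P_\zeta$. Suppose that for each $\eta\in X'$ with $j(\eta)\ge\xi$ we have*
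$$j(a_\eta)\subseteq\xi\quad\text{and}\quad q\le_{j(a_\eta)}r\ \text{ for some }(d,r)\in j(Y_\eta).\tag{3}$$
*Then there is $q'\in j(\mathbb P_\zeta)$ with $q'\restriction\xi=q$ and $q'\le_{j(X')}j(p)$ for all $p\in G\cap\mathbb P_\zeta$.*

*Proof of Claim 1.* By Lemma 5(ii), any fewer than $\lambda$ members of $G$ have a lower bound in $G$. Using Lemma 5(iv) and restricting to $\zeta$, choose a decreasing sequence $\langle p_k\mid k<\lambda\rangle$ in $G\cap\mathbb P_\zeta$ such that $p_{k+1}$ marks $p_k$, and every member of $G\cap\mathbb P_\zeta$ lies above some $p_k$.

We apply Lemma 4 in $N$ to $\langle j(p_k)\mid k<\lambda\rangle$, $q$, $j(X')$ and
$$e=j''(\zeta\times\lambda).$$
These objects belong to $N$, and $|e|\le\lambda<j(\kappa)$ there. We have $j(A)=j''A$ for every small $A\in V$, so $e$ includes the sets required in that lemma. Since $q\le q_0$, we have $T=\{d\}$.

To check (a), let $(\eta,i)\in I(j(p_k))-e$. Then $(\eta,i)$ is not in the range of $j$. Let $\alpha$ and $\pi$ witness that $p_{k+1}$ marks $p_k$. The pair $(\eta,i)$ is not in the image under $j$ of the small exceptional set. So every row $j(s^{p_{k+1}})(\eta,h,i)$ sends $j(\alpha)\in d$ to $j(\pi)(\eta,i)$. This value is not in $d$: if it were $j(\beta)$, then $\beta\in\operatorname{ran}(\pi)$ and $(\eta,i)=j(\pi^{-1}(\beta))$.

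To check (b), let $\eta'\in j(X')-\xi$ and $(\eta',0)\in e$. Then $\eta'=j(\eta)$ for some $\eta\in X'$, and (3) applies. $\square$

*Limit step.* Let $\xi_\alpha=\sup_{\beta<\alpha}\xi_\beta$, $X_\alpha=\bigcup_{\beta<\alpha}X_\beta$ and $\xi=\sup_{\beta<\alpha}j(\xi_\beta)$. The sequence $\langle q_\beta\mid\beta<\alpha\rangle$ lies in $N$, is $\le_{j(X_\alpha)}$-decreasing, and has length $<j(\kappa)$. Let $q\in j(\mathbb P)_\xi$ be a limit of it.

Let $p\in G\cap\mathbb P_{\xi_\alpha}$. By (B) we have $q\le_{j(X_\alpha)}j(p)\restriction j(\xi_\beta)$ for all $\beta<\alpha$. In $N$, the union of the corresponding exceptional sets has size $<j(\kappa)$. Hence $q\le_{j(X_\alpha)}j(p)\restriction\xi$. Claim 1 now gives $q_\alpha$, since (3) is vacuous.

*Successor step.* Choose $q\le_{j(X_\alpha)}q_\alpha$ in $j(\mathbb P_{\xi_\alpha})$ so that, if possible, $q\le_{j(X_\alpha)}r$ for some $r\in j(F_\alpha)(d)$. There are two cases, and the distinction between them is made in $V$.

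*Case 1.* $Y^\alpha\subseteq\mathcal P_\kappa\lambda\times\mathbb P_{\xi_\alpha}$, and $\mathbb P$ forces that $q_\alpha\le_{j(X_\alpha)}r$ for some $(d,r)\in j(Y^\alpha)$. Pick $\eta\ge\xi_\alpha$ with $(a_\eta,Y_\eta)=(X_\alpha,Y^\alpha)$. Put $\xi_{\alpha+1}=\eta+1$ and $X_{\alpha+1}=X_\alpha\cup\{\eta\}$.

*Case 2.* Otherwise. Put $\xi_{\alpha+1}=\xi_\alpha+1$ and $X_{\alpha+1}=X_\alpha$.

In both cases Claim 1 applies to $q$ with $\zeta=\xi_{\alpha+1}$, $X'=X_{\alpha+1}$ and $\xi=j(\xi_\alpha)$. It gives $q_{\alpha+1}$.

This finishes the recursion. Let $X=\bigcup_\alpha X_\alpha$, which belongs to $V$. In $V[G]$, let $K$ be the filter on $(j(\mathbb P),\le_{j(X)})$ generated by the $q_\alpha$. By (B) we have $j''G_X\subseteq K$.

**Claim 2.** *$K$ is generic over $N$.*

*Proof of Claim 2.* Let $A\in N$ be a maximal antichain. By Lemma 5(i), $A=j(F)(d)$ for some $F:\mathcal P_\kappa\lambda\to[\mathbb P]^{\le\lambda}$ in $V$. Choose $\alpha$ such that $F_\alpha=F$ and every value of $F$ is a subset of $\mathbb P_{\xi_\alpha}$. Then $A\subseteq j(\mathbb P_{\xi_\alpha})$.

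Some member of $A$ has a common extension with $q_\alpha$. The restriction of this extension to $j(\xi_\alpha)$ is again a common extension. So $q_{\alpha+1}$ lies below a member of $A$. $\square$

Let $W=V[G_X]$. By Claim 2, $j$ extends in $V[G]$ to an elementary embedding $j:W\to N[K]$. Since $q_0\in K$, we have $d\in j(S)$. Let $C\in W$ be a club subset of $\mathcal P_\kappa\lambda$. Then $j''C\in N$ is a directed subset of $j(C)$ of size $<j(\kappa)$, and its union is $d$. So $d\in j(S\cap C)$. This shows that $S$ is stationary in $W$.

**Claim 3.** *Let $\dot Z$ be a $(\mathbb P,\le_X)$-name for a subset $Z$ of $\mathcal P_\kappa\lambda$. If $\mathbb P$ forces that $d\in j(Z)$, then $S-Z$ is non-stationary in $W$.*

*Proof of Claim 3.* It is forced by $\mathbb P$ that some $q_\beta$ forces $d\in j(\dot Z)$ over $N$. By (A) and the $\lambda^+$-c.c., one $\beta<\lambda^+$ works for all $G$. In $V$, put
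$$Y=\{(x,r)\in\mathcal P_\kappa\lambda\times\mathbb P_{\xi_\beta}\mid r\Vdash_{(\mathbb P,\le_X)}x\in\dot Z\}.$$
Then $\mathbb P$ forces $(d,q_\beta)\in j(Y)$. So Case 1 occurs at any $\alpha\ge\beta$ with $Y^\alpha=Y$. Fix such an $\alpha$. There is $\eta\in X$ with $a_\eta=X_\alpha$ and $Y_\eta=Y$.

By Lemma 5(iii), and since $\eta\in X$,
$$g_\eta=\bigcup\{b^p(\eta)\mid p\in G_X,\ \eta\in u^p\}$$
is a function from $\lambda$ to $\lambda$ in $W$. Suppose $x\in S$ is closed under $g_\eta$. Take $p\in G_X$ with $x\in S^p$ and $\eta\in u^p$. By $(*)$ there is $(x,r)\in Y$ with $p\le_{a_\eta}r$. As $u^r\subseteq\xi_\beta$ and $a_\eta\cap\xi_\beta=X\cap\xi_\beta$, we have $p\le_Xr$. Hence $r\in G_X$ and $x\in Z$. So $S-Z$ misses the club of sets closed under $g_\eta$. $\square$

We can now show that $S$ is non-splittable in $W$. Let $f:\mathcal P_\kappa\lambda\to\lambda$ be in $W$, and fix a $(\mathbb P,\le_X)$-name for $f$ that is forced to be such a function. Let $\tau$ be a $\mathbb P$-name for the ordinal $\alpha<\lambda$ with $j(f)(d)=j(\alpha)$ if there is one, and for $0$ otherwise.

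By Lemma 6 there is $p\in G$ such that $p[b]$ decides $\tau$ for every run $b$ of $s^p$. There are fewer than $\lambda$ runs, so some $\alpha^*<\lambda$ differs from all the decided values. Let $\dot Z$ be a $(\mathbb P,\le_X)$-name for the set
$$Z=\begin{cases}\{x\mid f(x)\ne\alpha^*\}&\text{if }p\in G_X,\\ \mathcal P_\kappa\lambda&\text{otherwise.}\end{cases}$$

We check that $\mathbb P$ forces $d\in j(Z)$. Let $G'$ be any $\mathbb P$-generic filter. If $p\notin G'_X$ there is nothing to prove. Otherwise some $p'\in G'$ satisfies $p'\le_Xp$, and then $p'\le p[b^{p'}/s^p]$. So in $V[G']$ we have $\tau\ne\alpha^*$, which gives $j(f)(d)\ne j(\alpha^*)$.

By Claim 3, $\{x\in S\mid f(x)=\alpha^*\}$ is non-stationary in $W$. So no function in $W$ partitions $S$ into $\lambda$ stationary sets.

End of proof of Lemma 7. $\square$

It remains to obtain the hypothesis of Lemma 7. This is a standard reverse Easton argument, and we use the facts on iterations and lifted embeddings in [3].

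*Proof of Theorem 1.* Call the ground model $V_0$. Let $j:V_0\to M$ be the ultrapower by a normal measure over $\mathcal P_\kappa\lambda$, chosen so that $j(\kappa)$ is least.

Then $\kappa$ is not $\lambda$-supercompact in $M$. For otherwise $M$ would contain a normal measure over $\mathcal P_\kappa\lambda$. It would compute the corresponding image of $\kappa$ correctly, and this image would be less than $((2^\lambda)^+)^M<j(\kappa)$. On the other hand, $\kappa$ is $\theta$-supercompact in $M$ for every regular $\theta$ with $\kappa\le\theta<\lambda$, because a measure over $\mathcal P_\kappa\theta$ has size at most $\lambda$.

For $\nu<\kappa$, let $\ell(\nu)$ be the least regular $\theta\in[\nu,\kappa)$ such that $\nu$ is not $\theta$-supercompact, and let $\ell(\nu)=\nu$ if there is none. Thus $j(\ell)(\kappa)=\lambda$. Let $A$ be the set of inaccessible $\nu<\kappa$ such that $\ell''\nu\subseteq\nu$ and $(\nu,\ell(\nu))$ is suitable. Then $\kappa\in j(A)$ and $j(A)\cap(\kappa,\lambda]=\emptyset$.

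Let $\mathbb E$ be the Easton support iteration of length $\kappa$ that forces with $\mathbb P(\nu,\ell(\nu))$ at each $\nu\in A$. By Lemma 5, for each regular $\theta$ it factors into a $\theta^+$-c.c. forcing of size at most $\theta^+$, followed by a $\theta^+$-strategically closed forcing. The first factor consists of the stages with $\ell(\nu)\le\theta$. It follows by induction that $\mathbb E$ and its initial segments preserve cofinalities and GCH.

Let $G_0$ be $\mathbb E$-generic and let $V=V_0[G_0]$. We have $j(\mathbb E)=\mathbb E*\dot{\mathbb P}*\dot{\mathbb R}$, where $\mathbb P$ is $\mathbb P(\kappa,\lambda)$ as defined in $M[G_0]$. The models $M[G_0]$ and $V$ have the same $H(\lambda^+)$. So $\mathbb P$ also satisfies the definition of $\mathbb P(\kappa,\lambda)$ in $V$, with the same map $E$.

Let $G$ be $\mathbb P$-generic over $V$. Since $\mathbb E*\dot{\mathbb P}$ is $\lambda^+$-c.c., the model $M[G_0][G]$ is closed under $\lambda$-sequences in $V[G]$. In this model $\mathbb R$ is $\lambda^+$-strategically closed and has at most $j(\kappa)$ maximal antichains. In $V[G]$ we have $|j(\kappa)|=\lambda^+$. So in $V[G]$ we can follow the strategy for $\lambda^+$ steps and build an $\mathbb R$-generic filter $H$ over $M[G_0][G]$.

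Now $j$ lifts to $j:V\to N=M[G_0][G][H]$. The model $N$ is closed under $\lambda$-sequences in $V[G]$, and each of its elements has the form $j(F)(j''\lambda)$ with $F\in V$. As $G$ was arbitrary, the hypothesis of Lemma 7 holds in $V$.

Let $X$ be given by that lemma. Then $V[G_X]$ is a generic extension of $V_0$ in which $\mathcal P_\kappa\lambda$ has a non-splittable stationary subset. It lies between $V_0$ and $V[G]$, which have the same cofinalities and satisfy GCH. So it too has these cofinalities and satisfies GCH.

End of proof of Theorem 1. $\square$

## §3. On partitions into fewer than $\lambda$ sets

In this section we prove Theorem 2. A function $f:\lambda\to\lambda$ in a generic extension is *fresh* if $f\notin V$ but $f\restriction\beta\in V$ for all $\beta<\lambda$. The next lemma adapts the minimal counterexample argument of Solovay [18].

**Lemma 8.** *Suppose that $\lambda$ is regular, $2^{<\lambda}=\lambda$, and $S\subseteq\mathcal P_\kappa\lambda$ is stationary. Let $\mathbb B$ be the poset of stationary subsets of $S$. Then some condition in $\mathbb B$ forces that there is a fresh function.*

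*Proof of Lemma 8.* Suppose not. Let $\langle t_\alpha\mid\alpha<\lambda\rangle$ enumerate ${}^{<\lambda}\lambda$. After removing a non-stationary set, we may assume that each $x\in S$ satisfies $x\cap\kappa\in\kappa$, and is closed under $\beta\mapsto2\beta$, under $\beta\mapsto2\beta+1$, and under a fixed bijection from $\lambda^{<\omega}$ to $\lambda$.

Every club includes a set of the form $\{x\mid x\cap\kappa\in\kappa,\ F''x^{<\omega}\subseteq x\}$ with $F:\lambda^{<\omega}\to\lambda$; see [5, Lemma 0]. So for every club $C$ there is $f:\lambda\to\lambda$ such that each $x\in S$ closed under $f$ belongs to $C$.

Say that $x$ *approximates* a function $g:x\to x$ if for each $\beta\in x$ there is $\alpha\in x$ with $\operatorname{dom}(t_\alpha)=\beta$ and $g\restriction(x\cap\beta)\subseteq t_\alpha$. Call $x$ *good* if, for every $g$ that $x$ approximates, there is $y\in S$ closed under $g$ with $y\subseteq x$ and $y\cap\kappa\in x$.

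**Claim.** *The members of $S$ that are not good form a non-stationary set.*

*Proof of Claim.* Let $j:V\to N$ be any generic ultrapower given by $\mathbb B$. We do not assume that $N$ is well-founded. Let $d$ be the element represented by the identity. By Łoś's theorem it suffices to show that $d$ is good in $N$.

By normality, the members of $d$ are exactly the $j(\alpha)$ with $\alpha<\lambda$. Suppose that $d$ approximates $g$ in $N$. Define $f:\lambda\to\lambda$ by $j(f(\alpha))=g(j(\alpha))$. Each $f\restriction\beta$ equals some $t_\alpha$. Since there are no fresh functions, $f\in V$.

Take $y\in S$ closed under $f$. The members of $j(y)$ are the $j(\alpha)$ with $\alpha\in y$. So in $N$ the set $j(y)\in j(S)$ is a subset of $d$ closed under $g$, and $j(y)\cap j(\kappa)=j(y\cap\kappa)\in d$. $\square$

Choose $f_0:\lambda\to\lambda$ such that every $x\in S$ closed under $f_0$ is good. Define $f$ by recursion:
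$$f(2\beta)=f_0(\beta),\qquad f(2\beta+1)=\min\{\alpha\mid t_\alpha=f\restriction\beta\}.$$
Among the $x\in S$ closed under $f$, take one for which $x\cap\kappa$ is least. Then $x$ is good and approximates $f\restriction x$. So some $y\in S$ closed under $f$ has $y\cap\kappa<x\cap\kappa$, a contradiction.

End of proof of Lemma 8. $\square$

*Proof of Theorem 2.* If $S$ can be partitioned into $\lambda$ stationary sets, both parts are clear. So assume that $S$ is non-splittable. By normality, an antichain in $\mathbb B$ of size at most $\lambda$ can be made pairwise disjoint by removing non-stationary sets. Hence $\mathbb B$ is $\lambda$-c.c.

By Lemma 8, let $S'\in\mathbb B$ force that $\dot f$ is fresh. For $t\in{}^{<\lambda}\lambda$, let $v(t)$ be the Boolean value of "$t\subseteq\dot f$" below $S'$. Then $U=\{t\mid v(t)\ne0\}$ is a tree of height $\lambda$. Incomparable nodes have disjoint values, so $U$ has no antichain of size $\lambda$.

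Suppose $f$ were a cofinal branch of $U$. By the $\lambda$-c.c., the decreasing sequence $\langle v(f\restriction\beta)\mid\beta<\lambda\rangle$ would be eventually constant. Its non-zero final value would force $\dot f=f\in V$, which is impossible. So $U$ is a $\lambda$-Suslin tree, and (ii) holds.

If (i) failed, it would fail for some infinite $\mu<\lambda$. Then $\mathbb B$ would be $\mu$-c.c., and every level of $U$ would have size $<\mu$. By a theorem of Kurepa (see [9, §7]), a tree of regular height $\lambda$ whose levels all have size less than a fixed $\mu<\lambda$ has a cofinal branch. This contradiction proves (i). $\square$

Theorem 2 and [15] together show that under GCH every stationary subset of $\mathcal P_\kappa\lambda$ splits into $\mu$ stationary sets whenever $0<\mu<\lambda^{<\kappa}$. Theorem 1 shows that the last step, to $\mu=\lambda^{<\kappa}$, can fail. Our construction does not cover one kind of regular $\lambda$, for which a system may have $\lambda$ runs.

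**Question.** *Is GCH consistent with a non-splittable stationary subset of $\mathcal P_\kappa\mu^+$, where $\operatorname{cf}\mu<\kappa<\mu$?*
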